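# On the fifth Bessel moment and the odd moments of 5-step uniform random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a newform of weight 3, level 60 and character $\chi_{-15}$. We evaluate the integrals of $K_0^5$, $I_0K_0^4$, $I_0^2K_0^3$ and $J_0^5$ over $(0,\infty)$ as explicit quadratic forms in the real and imaginary parts of $L(f,2)$. This settles conjectures of Matuzas and of Lim–Tu–Yu. We also express the mean distance, and every odd moment, of the 5-step planar uniform random walk through periods and quasi-periods. The main tool is a formula of Clausen type for five Bessel functions of arbitrary complex order.

## 1. Introduction

Take $n$ unit steps in the plane, in independent and uniformly distributed directions, and let $W_n(s)$ be the $s$-th moment of the distance from the origin. This *ramble integral* is the analytic continuation of
$$W_n(s)=2^{s+1}\frac{\Gamma(1+s/2)}{\Gamma(-s/2)}\int_0^\infty [J_0(t)]^n\,t^{-s-1}dt.\tag{1.1}$$
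Its values at positive even integers are integers. Borwein and coworkers evaluated the odd moments through gamma values for $n=3$, and through hypergeometric series for $n=4$ [2, 3]. No such evaluation of the mean distance $W_5(1)$ was found. Likewise, Bailey–Borwein–Broadhurst–Glasser [1] obtained closed forms for $\int_0^\infty K_0^n\,dt$ only when $n\le4$.

The measure $t\,dt$ is better understood. The slope of Kluyver's 5-step density at the origin is [4, Theorem 5.1]
$$r_{5,0}=\int_0^\infty J_0^5\,t\,dt=\frac{\sqrt5}{40\pi^4}\Gamma(\tfrac1{15})\Gamma(\tfrac2{15})\Gamma(\tfrac4{15})\Gamma(\tfrac8{15}).\tag{1.2}$$
Zhou [19, 20] expressed the slopes for 5, 6 and 8 steps as critical $L$-values, in line with Broadhurst's program [5]. In those cases the associated moments of Kloosterman sums are coefficients of a cusp form, and the integrals have modular parametrizations.

For five Bessel factors and the measure $dt$, the Kloosterman moments come instead from a *symmetric square*, as Evans [9] predicted and Lim–Tu–Yu [14] proved. The underlying newform, with label 60.3.b.a, is
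$$f=\sum_{n\ge1} f_nq^n=q+(\sqrt5-2i)q^3+\sqrt5(1+2i)q^5-8iq^7+(1-4\sqrt5i)q^9+4\sqrt5iq^{11}+\cdots.\tag{1.3}$$
As an explicit instance of Deligne's conjecture, Lim–Tu–Yu proposed [14, (44)]
$$\int_0^\infty I_0K_0^4\,dt\overset?=\pi^2L(\chi_{-4}\otimes\operatorname{Sym}^2f,2).\tag{1.4}$$
Matuzas [16] then found numerically, with $L=L(f,2)$, that
$$\int_0^\infty K_0^5\,dt\overset?=\frac\pi4\left[(125-13\sqrt5)\operatorname{Re}(L^2)+(41\sqrt5-125)\operatorname{Im}(L^2)\right].\tag{1.5}$$
Neither identity follows from the comparison of Galois representations in [14], or from the known quadratic relations among Bessel moments [7, 10].

In §2, we let the order of the Bessel functions vary, and derive a difference system of rank three. Wick rotations, used much as in [20], control the growth of its solutions.

In §3, we show that this system is a symmetric square. The resulting *Clausen formula* writes the five-Bessel integrals of any order as quadratic forms in two Barnes integrals.

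In §§4–5, we convert the Barnes integrals of order zero into integrals of four Gegenbauer functions, and recognize these as periods of $f$.

In §6, we prove (1.5), deduce (1.4) with the help of a modular identity from [16], and evaluate the odd moments of the 5-step walk.

Throughout, $\Gamma(x\pm y)=\Gamma(x+y)\Gamma(x-y)$, and several signs mean the product over all choices. We put
$$\varphi=\frac{1+\sqrt5}2,\qquad k=\frac1\varphi,\qquad \gamma=2k\cos\frac\pi{15},\qquad\text{so that}\quad\gamma-\gamma^{-1}=k^2 .$$
Classical formulae for special functions can be found in [8].

## 2. Recurrences in the order of the Bessel functions

Let $\epsilon^3=0$ and $\mathscr C_\nu=J_\nu+\epsilon Y_\nu$, and set
$$c_j(\nu)=\int_0^\infty\mathscr C_\nu^5\,t^jdt=\int_0^\infty(J_\nu^5+5\epsilon J_\nu^4Y_\nu+10\epsilon^2J_\nu^3Y_\nu^2)\,t^jdt .$$
For $j\ge0$ and $\operatorname{Re}\nu>-1/5$, this converges at the origin. At infinity, all terms in the expansion of the integrand oscillate. We may therefore define the integral by analytic continuation in $j$, and integration by parts leaves no boundary term at infinity. Expansion at the origin continues $c_j$ meromorphically in $\nu$. Write
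$$S=c_0,\qquad T=c_1,\qquad U=\tfrac14[(1+15\nu^2)c_0+5c_2],\qquad U^\pm=U\pm2\nu S,$$
$$\ell(\nu)=(3\nu+1)(5\nu+1)(5\nu+3),\qquad m(\nu)=-\ell(-\nu).$$

**Lemma 2.1 (Difference system).** *We have*
$$\begin{aligned}\ell(\nu)T(\nu+1)-m(\nu)T(\nu-1)&=24\nu\, U(\nu),\\ U^-(\nu+2)-U^+(\nu)&=\tfrac83T(\nu+1),\\ m(\nu+2)S(\nu+2)-\ell(\nu)S(\nu)&=8[U^-(\nu+2)+U^+(\nu)].\end{aligned}\tag{2.1}$$

*Proof.* Put $\mu=\nu+1$, and suppose that $F'=\nu F/t-G$ and $G'=F-\mu G/t$. The moments $u_{b,j}=\int_0^\infty F^{5-b}G^bt^jdt$ satisfy
$$[j+(5-2b)\nu-b]\,u_{b,j-1}=(5-b)u_{b+1,j}-b\,u_{b-1,j}.\tag{2.2}$$
In particular, $V:=5u_{2,2}$ equals $\frac14[(3\nu+1)(5\nu+1)u_{0,0}+5u_{0,2}]$. Eliminating the other mixed moments gives
$$\begin{aligned}15\mu^3u_{5,-1}&=12V-(45\mu-16)u_{5,1},\\ 75u_{5,3}&=4(45\mu-16)V-8\ell(\nu)u_{0,0}-15(3\mu-2)(5\mu-2)u_{5,1},\\ 75u_{0,4}&=\mu(3\nu+1)(5\nu+1)(15\nu+1)u_{0,0}+(450\nu^2+120\nu-106)u_{0,2}-8\ell(\nu)u_{5,1}.\end{aligned}\tag{2.3}$$
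For large $\operatorname{Re}\nu$, apply this to the triples $(F,G,\nu)=(\mathscr C_\nu,\mathscr C_{\nu+1},\nu)$ and $(\mathscr C_\nu,-\mathscr C_{\nu-1},-\nu)$. Here $V$ is $U^+(\nu)$ and $U^-(\nu)$, respectively. The two expressions for $c_4(\nu)$ give the first line of (2.1). After replacing $\nu$ by $\nu+2$ in the second triple, the two expressions for $c_{-1}(\nu+1)$ give the second line, and those for $c_3(\nu+1)$ give the third. ∎

Call a function *moderate* if it is holomorphic in some right half-plane, and is $O(e^{\delta|\operatorname{Im}\nu|})$ for every $\delta>0$ in each vertical strip there. A moderate function with a real period is constant.

**Lemma 2.2 (Growth).** *The functions $S$, $T$ and $U$ are moderate.*

*Proof.* For $|\operatorname{Re}\nu|<1/5$ and $b\in\{0,1,2\}$, a Wick rotation gives
$$\int_0^\infty J_\nu^b(J_\nu\pm iY_\nu)^{5-b}t^jdt=(\pm i)^{j+1}\Big(\frac{\pm2}{\pi i}\Big)^{5-b}e^{\mp\pi i\nu(5-2b)/2}\int_0^\infty I_\nu^bK_\nu^{5-b}t^jdt.\tag{2.4}$$
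Let $\operatorname{Re}\nu=1/10$. From $I_\nu(t)K_\nu(t)=\int_0^\infty J_0(2t\sinh v)e^{-2\nu v}dv$ we get $|I_\nu K_\nu|\le5$. Shifting the contour in $K_\nu(t)=\frac12\int_{\mathbb R}e^{-t\cosh v+\nu v}dv$ gives
$$|K_\nu(t)|\le e^{-\vartheta|\operatorname{Im}\nu|}K_{1/10}(t\cos\vartheta),\qquad0<\vartheta<\pi/2 .$$
Hence (2.4) is $O(e^{\delta|\operatorname{Im}\nu|})$ on this line.

The six products on the left of (2.4) span all quintic forms in $J_\nu,Y_\nu$, because $(J_\nu\pm iY_\nu)^3$ are coprime. So $c_0,c_2,c_4$ obey the same bound. By (2.3) and (2.1), so do $S(\nu)$, $U(\nu)$ and $T(\nu+1)$ on every line $\operatorname{Re}\nu\in\frac1{10}+2\mathbb Z_{\ge0}$.

The integrals of Poisson and Hankel show that $S$ and $T$, and hence $U$, grow at most exponentially in vertical strips far to the right. The Phragmén–Lindelöf principle finishes the proof. ∎

**Lemma 2.3 (Three special values).** *We have*
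$$\operatorname*{Res}_{\nu=-2/5}T=\frac{4(1-\epsilon\cot\frac{2\pi}5)^5}{5\,\Gamma(\frac35)^5},\qquad\operatorname*{Res}_{\nu=-8/5}T=\frac{9(1+\epsilon\cot\frac{2\pi}5)^5}{7\,\Gamma(\frac25)^5},\qquad\frac{T(0)}{r_{5,0}}=1-\frac{\sqrt{15}}3\epsilon+\frac{10}3\epsilon^2 .$$

*Proof.* Write $\mathscr C_\nu=(1+\epsilon\cot\pi\nu)J_\nu-\epsilon J_{-\nu}/\sin\pi\nu$. Only $J_\nu^5$ contributes to the two residues. They come from the coefficients of $X^0$ and $X^3$ in ${}_0F_1(;\nu+1;X)^5$. The latter coefficient is $15625/756$ at $\nu=-8/5$.

Put $y_b=\int_0^\infty J_0^{5-b}Y_0^b\,t\,dt$. Real and imaginary parts in (2.4) give $y_0=3y_2$, $y_1=y_3$ and $y_1=-4\pi^{-3}\int_0^\infty I_0^2K_0^3\,t\,dt$. The last integral is known to equal $\pi^3r_{5,0}/(4\sqrt{15})$ [1, 19]. ∎

## 3. A Clausen formula for five Bessel functions

Suppose that, for large real $\nu$,
$$\begin{aligned}\sqrt{\ell(\nu)}\,\psi(\nu+1)-\sqrt{m(\nu)}\,\psi(\nu-1)&=4\sqrt3\,\nu\,\phi(\nu),\\ \sqrt{m(\nu+2)}\,\phi(\nu+2)-\sqrt{\ell(\nu)}\,\phi(\nu)&=\tfrac8{\sqrt3}\,\psi(\nu+1).\end{aligned}\tag{3.1}$$
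Then (2.1) is solved by
$$S=\phi^2,\quad T=\psi^2,\quad U^+(\nu)=\sqrt{\ell(\nu)/3}\;\phi(\nu)\psi(\nu+1),\quad U^-(\nu)=\sqrt{m(\nu)/3}\;\phi(\nu)\psi(\nu-1).\tag{3.2}$$
We now solve (3.1) by Barnes integrals. Let $\mathfrak M$ be the span of $1$ and
$$\xi(z)=\varphi^2+2\sqrt3\cos2\pi z .$$
For $\mathfrak m\in\mathfrak M$, write $\langle W\rangle=\frac1{2\pi i}\int_{-i\infty}^{i\infty}W(z)\mathfrak m(z)\,dz$, where the contour separates the increasing sequences of poles from the decreasing ones.

We use the standard summation by parts for weights of Wilson type. If
$$W(z)=\frac{\prod_{j=1}^7\Gamma(v_j\pm z)}{\Gamma(\pm2z)\Gamma(1-v_8\pm z)},\qquad P(z)=\prod_{j=1}^8(z+v_j),$$
then
$$\Big\langle W(z)\frac{P(z)-P(-z)}z\Big\rangle=0.\tag{3.3}$$
Indeed, $W(z)P(-z)/z$ is the value of $W(z)P(z)/z$ at $z-1$. When $\operatorname{Re}v_1,\dots,\operatorname{Re}v_7>0$, this shift crosses no pole. The general case follows by continuation.

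Put $a=\frac5{12}$, $r_1=\frac16$, $r_2=\frac1{10}$ and $\varpi_n=(4n-1)(4n-3)$, where $n$ is now a complex variable. Define
$$w(z)=\frac{\Gamma(a\pm r_1\pm z)\Gamma(a\pm r_2\pm z)}{\Gamma(\pm2z)},\qquad\Psi_n[\mathfrak m]=\varpi_n\Big\langle\frac{\Gamma(n-3a\pm3z)}{\Gamma(n+a\pm z)}\,w(z)\Big\rangle,$$
$$n\Phi_n=(n+r_1)(n+r_2)\Psi_{n+1}-(n-3r_1)(n-3r_2)\Psi_n.\tag{3.4}$$
Kernels of this shape occur in the cubic identities of Gosper and Gasper–Rahman [11]. For $\operatorname{Re}n>5/4$, the contour is the line $z=ix$. There $w\mathfrak m$ has polynomial growth, and up to polynomial factors the gamma quotient is bounded by
$$\exp\{-\pi[\max(|\operatorname{Im}n|,3|x|)-\max(|\operatorname{Im}n|,|x|)]\}.$$
Thus $\Psi_n$ and $\Phi_n$ are moderate. So are
$$G_n=\frac{\Gamma(n\pm\frac16)\Gamma(n\pm\frac1{10})}{\Gamma(n-\frac12)^2\,\Gamma(n\pm\frac3{10})},\qquad H_n=\frac{25}8\,\frac{\Gamma(n+\frac12\pm\frac13)\Gamma(n+\frac12\pm\frac25)}{\Gamma(n+\frac12)^2\,\Gamma(n+\frac12\pm\frac15)} .$$

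**Lemma 3.1 (Solutions of the rank two system).** *The functions $\phi(2n)=\sqrt{H_n}\,\Phi_n[\mathfrak m]$ and $\psi(2n-1)=\sqrt{G_n}\,\Psi_n[\mathfrak m]$ solve (3.1). For the solutions attached to $\mathfrak m=\xi$ and $\mathfrak m=1$, the expression*
$$\sqrt{m(\nu)}\,[\phi_\xi(\nu)\psi_1(\nu-1)-\phi_1(\nu)\psi_\xi(\nu-1)]$$
*is a nonzero constant.*

*Proof.* In (3.3), let $v_1,\dots,v_7$ be $a\pm r_1$, $a\pm r_2$, $\frac{n\pm1}3-a$, $\frac n3-a$, and let $v_8=-n-a$. Put $A_n=(n-3a)^2-9z^2$, $B_n=(n+a)^2-z^2$ and $R(x)=\prod_{j=1}^2(x+r_j)(x+3r_j)$. Then
$$\begin{aligned}-108(16n^2-1)\frac{P(z)-P(-z)}z={}&\frac{\prod_j(n^2-r_j^2)}n\,\varpi_{n+1}A_{n-1}A_n+\frac{\prod_j[(n-1)^2-9r_j^2]}{n-1}\,\varpi_{n-1}B_{n-1}B_n\\&-\Big[\frac{R(-n)}n+\frac{R(n-1)}{n-1}+\frac8{75}\Big(n-\frac12\Big)\Big]\varpi_nA_{n-1}B_n .\end{aligned}$$
Since $\sum v_j=0$, both sides are quadratic in $z^2$. It therefore suffices to compare them at $A_{n-1}=0$, at $B_n=0$, and in the leading coefficient. By the triplication formula, (3.3) becomes
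$$(n-r_1)(n-r_2)\Phi_n-(n-1+3r_1)(n-1+3r_2)\Phi_{n-1}=\tfrac8{75}(n-\tfrac12)\Psi_n .$$
This relation and (3.4) are equivalent to (3.1), because
$$192H_n=\frac{m(2n)\,G_n}{(n-3r_1)^2(n-3r_2)^2}=\frac{\ell(2n)\,G_{n+1}}{(n+r_1)^2(n+r_2)^2}.$$

The expression in the statement is periodic by (3.1). Its square is moderate, hence constant. If it vanished, $\Psi_n[\xi]/\Psi_n[1]$ would be periodic. However, on the imaginary axis the gamma quotient in $\Psi_n$, divided by its value at $z=0$, lies in $(0,1]$ and tends to 1 as $n\to+\infty$. There the nonnegative function $w$ is integrable, whereas $w\xi\asymp|z|^{1/3}$. So the ratio tends to infinity. ∎

Define
$$Q_0(x,y)=\frac{\sqrt5(x^2-y^2)+4xy}3,\qquad Q_1(x,y)=-\frac{x^2+y^2}{\sqrt{15}},\qquad Q_2(x,y)=\frac{x^2-y^2}{\sqrt5},$$
$$\varkappa=\frac{\sqrt3}{6144\cdot5^{1/3}\,\pi^{11/2}\,\Gamma(\frac56)^3}.$$

**Theorem 3.2 (Clausen formula).** *For $b\in\{0,1,2\}$, the following identities hold between meromorphic functions of $n$:*
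$$\begin{aligned}\int_0^\infty J_{2n}^{5-b}\,Y_{2n}^b\,dt&=\varkappa H_n\,Q_b(\Phi_n[\xi],\Phi_n[1]),\\ \int_0^\infty J_{2n-1}^{5-b}\,Y_{2n-1}^b\,t\,dt&=\varkappa G_n\,Q_b(\Psi_n[\xi],\Psi_n[1]).\end{aligned}$$
*The functions $U^\pm$ are given by the associated bilinear forms, as in (3.2).*

*Proof.* Lemma 3.1 and the polarization of (3.2) supply three moderate solutions of (2.1). The determinant of their components $(S(\nu),U^-(\nu),T(\nu-1))$ is a nonzero constant divided by $m(\nu)$. By Cramer's rule and Lemma 2.2, the Bessel solution is a combination of them with moderate periodic coefficients, which must be constants. So the formulae hold with some quadratic form $Q$ in place of $Q_0+5\epsilon Q_1+10\epsilon^2Q_2$.

To find $Q$, let $(e,e')$ be $(\pm r_2,r_1)$ or $(r_1,r_2)$. At $n=3e$, the contour is pinched exactly at $z=\pm(a-e)$. Taking the two residues, and applying duplication and triplication, we find
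$$\operatorname*{Res}_{n=3e}\Psi_n[\mathfrak m]=\frac8{3\sqrt\pi}\Big(\frac{27}4\Big)^{2e}\Gamma(\tfrac56)\,\Gamma(\tfrac56-e\pm e')\,\Gamma(e\pm e')\;\mathfrak m(a-e).$$
For $e=r_2,-r_2,r_1$, the values of $\xi(a-e)$ are $\gamma,-\gamma^{-1},\varphi^2$.

Put $\Gamma_j=\Gamma(j/15)$ and $\sigma_j=\sin(j\pi/15)$. The multiplication and reflection formulae give
$$\frac{\Gamma_1\Gamma_4\Gamma_7}{\Gamma_2}=2\sqrt3\,5^{1/6}\sigma_2\Gamma_5^2,\qquad\frac{\Gamma_1}{\Gamma_4}=2\cdot3^{3/10}\sigma_4\frac{\Gamma_3}{\Gamma_6},\qquad\Gamma_2\Gamma_7=2\cdot3^{1/10}\sigma_3\Gamma_3\Gamma_6.\tag{3.5}$$
We also have $4\sigma_1\sigma_4=k$, $4\sigma_2\sigma_7=\varphi$ and $4\sigma_2\sigma_4=\gamma$. After the even denominators are removed by duplication, (3.5) and (1.2) yield
$$\operatorname*{Res}_{n=3/10}\varkappa G_n\Psi_n[1]^2=\frac2{5\varphi\gamma\,\Gamma(\frac35)^5},\qquad\operatorname*{Res}_{n=-3/10}\varkappa G_n\Psi_n[1]^2=\frac{-9\gamma}{14\varphi\,\Gamma(\frac25)^5},\qquad\lim_{n\to1/2}\varkappa G_n\Psi_n[1]^2=\frac{r_{5,0}}{3\varphi^2}.$$
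Comparing with Lemma 2.3, where $\nu=2n-1$, we obtain
$$Q(\pm\gamma^{\pm1},1)=\pm\varphi\gamma^{\pm1}\Big(1\mp\epsilon\cot\frac{2\pi}5\Big)^5,\qquad Q(\varphi^2,1)=3\varphi^2\Big(1-\frac{\sqrt{15}}3\epsilon+\frac{10}3\epsilon^2\Big).$$
These three values determine $Q$, and $Q_0+5\epsilon Q_1+10\epsilon^2Q_2$ takes them. ∎

We next specialize the Barnes integrals to order zero. Let $Z=12z$ and
$$\Omega(z)=\frac{\Gamma(\frac14\pm z)^2\,\Gamma(\frac7{12}\pm z)^2\,\Gamma(-\frac1{12}\pm z)\,\Gamma(-\frac1{12}\pm\frac25\pm z)}{\Gamma(\pm2z)\,\Gamma(\frac{17}{12}\pm z)} .$$

**Lemma 3.3 (Order zero).** *With $\mathcal C=3000\cdot3^{7/2}\pi^2$, we have*
$$\mathcal C\,\Phi_0=-\langle(76Z^2-1657)\Omega\rangle,\qquad\mathcal C\,(\Phi_0-\tfrac8{15}\Psi_1)=-\langle(Z^2+866)\Omega\rangle .$$

*Proof.* Triplication gives
$$\Omega_1:=\frac{\Gamma(-\frac54\pm3z)}{\Gamma(\frac{17}{12}\pm z)}\,w(z)=\frac{3^{-7/2}}{4\pi^2}\cdot\frac{\frac{841}{25}-Z^2}{25-Z^2}\,\Omega .$$
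Write (3.4) as a single integral and let $n\to0$. This gives $\Phi_0=\frac1{10}\langle(20-Z^2)\Omega_1\rangle$. Also $\Psi_1=\frac3{16}\langle(25-Z^2)\Omega_1\rangle$.

Now use (3.3) with $12(v_1,\dots,v_8)=(3,3,7,-5,-1,\frac{19}5,-\frac{29}5,-5)$. It shows that $(Z^4+466Z^2-9035)\,\Omega/(25-Z^2)$ has zero integral. Both claims follow, since
$$75(20-Z^2)(\tfrac{841}{25}-Z^2)=(25-Z^2)(1657-76Z^2)-(Z^4+466Z^2-9035).\qquad∎$$

## 4. From Barnes integrals to Gegenbauer functions

We shall read Lemma 3.3 as one side of a Plancherel formula, a device that Koornwinder and Neretin used for beta integrals (see [18]). In this section $\lambda=2a$ varies in $(\frac12,\frac32)$. For $x\ge1$, put $u=x^2-1$, $d\varrho=u^{\lambda-1/2}dx$ and
$$C_p(x)={}_2F_1(a+\tfrac p2,a-\tfrac p2;\lambda+\tfrac12;-u).$$
These functions satisfy
$$\begin{gathered}(u^{\lambda+1/2}C_p')'=(p^2-\lambda^2)u^{\lambda-1/2}C_p,\qquad 2p\,uC_p'=(p^2-\lambda^2)(C_{p+1}-C_{p-1}),\\ 2p\,xC_p=(p+\lambda)C_{p+1}+(p-\lambda)C_{p-1}.\end{gathered}\tag{4.1}$$
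At infinity, $C_p=\Xi_p+\Xi_{-p}$, where
$$\Xi_p=c(p)\,x^{p-\lambda}(1+O(x^{-2})),\qquad c(p)=\frac{2^{p+\lambda-1}\Gamma(\lambda+\frac12)\Gamma(p)}{\sqrt\pi\,\Gamma(p+\lambda)} .$$
Write $\tilde g(p)=\int_1^\infty g\,C_p\,d\varrho$. We need two known results. The first is the Plancherel formula [13], valid for $g_1,g_2\in L^2(d\varrho)$:
$$\int_1^\infty g_1g_2\,d\varrho=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{\tilde g_1(2z)\,\tilde g_2(2z)}{c(2z)c(-2z)}\,dz.\tag{4.2}$$
The second is the product formula of Mizony [17] and Bros *et al.* [6, (1)–(2)], valid for $\sum|\operatorname{Re}p_j|<\lambda$:
$$M(p_1,p_2,p_3):=\int_1^\infty C_{p_1}C_{p_2}C_{p_3}\,d\varrho=\kappa\,\frac{\Gamma\big(\frac{\lambda\pm p_1\pm p_2\pm p_3}2\big)}{\prod_j\Gamma(\lambda\pm p_j)},\qquad\kappa=\frac{2^{4\lambda-4}\Gamma(\lambda+\frac12)^3}{\pi^{3/2}\Gamma(\lambda)}.\tag{4.3}$$

Given $\mathfrak m\in\mathfrak M$, set $\mathfrak n(z)=\mathfrak m(z+\frac12)$ and
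$$g_{\mathfrak m}=\mathfrak n(a-\theta)\,\Xi_\theta^2+2\mathfrak n(a)\,\Xi_\theta\Xi_{-\theta}+\mathfrak n(a+\theta)\,\Xi_{-\theta}^2.\tag{4.4}$$
Let $C_\theta^\circ=u^{1/2-\lambda}(1+O(u))$ be the second solution of the differential equation in (4.1).

**Lemma 4.1 (Periodic multipliers).** *The function $g_{\mathfrak m}$ is a linear combination of $C_\theta^2$ and $(C_\theta^\circ)^2$. For small $\theta>0$ and $|\operatorname{Re}z|<a-\theta$, we have $\tilde g_{\mathfrak m}(2z)=\mathfrak n(z)M(2z,\theta,\theta)$.*

*Proof.* By analyticity, we may assume that $\lambda<1$, that $\theta$ is small and that $z$ is imaginary. Clausen's identity shows that the span of the two squares consists of the functions
$$g=\int\frac{\Gamma(-v)\Gamma(1-2\lambda-v)\Gamma(\lambda+v)\Gamma(\lambda\pm\theta+v)}{\Gamma(\lambda+\frac12+v)}\,\mathfrak s(v)\,u^v\,dv .$$
Here $\mathfrak s$ is a combination of $\sin\pi(2\lambda+v)$ and $\sin\pi(\lambda+v)$, and $\operatorname{Re}v$ is slightly larger than $\theta-\lambda$. Using the Mellin transform of $x^{-1}C_{2z}={}_2F_1(a+\frac12+z,a+\frac12-z;\lambda+\frac12;-u)$, we see that $\tilde g(2z)$ is a constant times
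$$\frac1{\Gamma(a+\frac12\pm z)}\int\Gamma(1-2\lambda-v)\,\Gamma(\lambda+v)\,\Gamma(\lambda\pm\theta+v)\,\Gamma(-a-v\pm z)\,\mathfrak s(v)\,dv .$$
Barnes' second lemma evaluates this for each of the two sines. The results are nonzero multiples of $M(2z,\theta,\theta)$ and of $\sin\pi(a+z)\sin\pi(a-z)\,M(2z,\theta,\theta)$.

Thus each $\mathfrak n\in\mathfrak M$ occurs for exactly one $g$. The residue of $\tilde g(2z)$ at $z=a+e$, for $e\in\{0,\pm\theta\}$, is a fixed multiple of the coefficient of $x^{-2\lambda-2e}$ in $g$. Comparison with $C_\theta^2$ gives (4.4). ∎

Introduce the trilinear differential forms
$$\omega(F_1,F_2,F_3)=F_1\big(F_3\,dF_2-\tfrac5{14}F_2\,dF_3\big),\qquad\omega^*=\tfrac{11}3\,\omega+\tfrac{14}3F_1F_2\,dF_3.\tag{4.5}$$
Integrals that diverge at infinity are understood as finite parts.

**Lemma 4.2 (Four Gegenbauer functions).** *Let $\lambda=\frac56$, $\theta=\frac25$ and $(F_1,F_2,F_3)=(u^{1/3}C_0,\,u^{1/3}C_{1/3},\,u^{2/3}g_{\mathfrak m})$. Then*
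$$\int_1^\infty\omega=-\frac{5\sqrt3\pi^2}{12}\mathcal K\,\Phi_0[\mathfrak m],\qquad\int_1^\infty\omega^*=-\frac{5\sqrt3\pi^2}{12}\mathcal K\,\big(\Phi_0-\tfrac8{15}\Psi_1\big)[\mathfrak m],$$
*where*
$$\mathcal K=\frac{2^{-2/3}\,\Gamma(\frac43)^4}{\pi^{3/2}\,\Gamma(\frac56)^4\,\Gamma(\frac76)\,\Gamma(\frac56\pm\frac25)^2}.$$

*Proof.* Write $g=g_{\mathfrak m}$. Let $g^\flat$ be its primitive with no constant term at infinity, and let $g^\sharp=ug'+(4\lambda-2)xg$. With $\mathcal W=u^{4/3}(C_0C_{1/3}'-C_0'C_{1/3})$, we have $d\mathcal W=\frac19C_0C_{1/3}\,d\varrho$. Hence
$$\omega=\tfrac12d(F_1F_2F_3+\mathcal Wg^\flat)-C_0C_{1/3}\big(\tfrac1{18}g^\flat+\tfrac67g^\sharp\big)d\varrho,\qquad F_1F_2\,dF_3=C_0C_{1/3}\,g^\sharp\,d\varrho .$$
The exact term contributes nothing: its primitive vanishes at $x=1$ and has no term of exponent zero at infinity.

Suppose temporarily that $1+2\theta<\lambda<\frac32$. Then $g^\flat$, $g^\sharp$ and $C_0C_{1/3}$ lie in $L^2(d\varrho)$. Integration by parts and (4.1) give
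$$\begin{aligned}-2p\,\widetilde{g^\flat}(p)&=\tilde g(p+1)-\tilde g(p-1),\\ -2p\,\widetilde{g^\sharp}(p)&=(p+\lambda)(p+3-3\lambda)\,\tilde g(p+1)-(p-\lambda)(p-3+3\lambda)\,\tilde g(p-1).\end{aligned}$$
By (4.2), (4.3) and Lemma 4.1, the integrals of $C_0C_{1/3}g^\flat$ and $C_0C_{1/3}g^\sharp$ against $d\varrho$ are Barnes integrals. Both sides continue meromorphically in $(\lambda,\theta)$. They are regular at $(\frac56,\frac25)$, where no term $dx/x$ appears at infinity and no contour is pinched. At that point,
$$\tilde g(2z\pm1)=\mathcal N(z)\,(\pm Z-1)(5\mp Z)\big[(\pm Z-1)^2-\tfrac{576}{25}\big],$$
where
$$\mathcal N(z)=\frac{2^{1/3}\pi\kappa\;\mathfrak m(z)}{12^4\,\Gamma(\frac56\pm\frac25)^2}\cdot\frac{\Gamma(-\frac1{12}\pm z)\,\Gamma(-\frac1{12}\pm\frac25\pm z)}{\Gamma(\frac{17}{12}\pm z)} .$$
It follows that
$$\widetilde{g^\flat}(2z)=-48\big(Z^2-\tfrac{382}{25}\big)\mathcal N,\qquad\widetilde{g^\sharp}(2z)=\tfrac{476}{75}(25-Z^2)\mathcal N,\qquad\frac{M(0,\frac13,2z)\,\mathcal N}{c(2z)c(-2z)}=\frac{\mathcal K\,\Omega\,\mathfrak m}{12^4}.$$
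Therefore $\int\omega$ and $\int\omega^*$ equal $8\mathcal K/(75\cdot12^4)$ times $\langle(76Z^2-1657)\Omega\rangle$ and $\langle(Z^2+866)\Omega\rangle$, respectively. Now apply Lemma 3.3. ∎

## 5. Periods of the newform of level 60

Keep $\lambda=\frac56$. Let $\rho=e^{\pi i/3}$, $\zeta=\rho^2$, $q=e^{2\pi i\tau}$ and $\partial=q\,d/dq$. Substitute $u=-j(\tau)/1728$ on the half-line $\tau=\frac12+iy$, $y\ge\frac{\sqrt3}2$. The solutions of the Gegenbauer equation, multiplied by $u^{1/3}$, then form the space $\mathcal V_p$ of solutions of
$$\partial^2F-\frac{E_2}6\,\partial F+\frac{1-36p^2}{144}E_4F=0 .$$
This space consists of holomorphic functions on the upper half-plane, with exponents $\frac1{12}\pm\frac p2$ at the cusp. It is stable under
$$\mathsf SF(\tau)=F(-1/\tau),\qquad\mathsf TF(\tau)=F(\tau+1),\qquad\mathsf UF(\tau)=F(1/(1-\tau)).$$

The three cases we need are classical [12, 15].

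- $\mathcal V_0$ is spanned by $A=2\pi\eta^2$ and $\tau A$.
- $\mathcal V_{1/3}$ is spanned by $X=3\eta(3\tau)^3/\eta(\tau)^3$ and a series $X_0=q^{-1/12}(1+O(q))$.
- $\mathcal V_{2/5}$ is spanned by $F_-=G^2(G^5+7H^5)$ and $F_+=H^2(7G^5-H^5)$. Here $G=q^{-1/60}(1+\cdots)$ and $H=q^{11/60}(1+\cdots)$ are the Rogers–Ramanujan functions.

Ramanujan's identity $G^{11}H-GH^{11}=1+11G^6H^6$ gives
$$B:=F_-F_+=7\,\frac{\eta(5\tau)}{\eta(\tau)}+125\,\frac{\eta(5\tau)^7}{\eta(\tau)^7}.$$

Regard $\omega$ as a linear function on $\mathcal V_0\otimes\mathcal V_{1/3}\otimes\operatorname{Sym}^2\mathcal V_{2/5}$. The only nonpositive exponent that could occur at the cusp is $-\frac7{30}$, and its coefficient contains the factor $-\frac1{12}+\frac5{14}\cdot\frac7{30}=0$. So every $\omega(v)$ decays at $i\infty$, and by equivariance at every cusp.

For a series $F$ with leading exponent $h$, write $\hat F=e^{-\pi ih}F$. On our half-line, $u^{1/3}\Xi_p\sim d(p)|q|^{1/12-p/2}$, where
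$$d(p)=d_0\,\frac{432^{-p/2}\,\Gamma(p)}{\Gamma(p+\frac56)},\qquad d_0=\frac{2^{1/3}3^{1/4}\,\Gamma(\frac43)}{\sqrt\pi}.$$
Duplication and (3.5) give $d(-\frac13)=-6d(\frac13)$ and $d(-\frac25)=-7\gamma d(\frac25)$. Thus $u^{1/3}C_p$, for $p=0,\frac13,\frac25$, equals $d_0D_0/\Gamma(\frac56)$, $d(\frac13)D_{1/3}$ and $\gamma^{1/2}d(\frac25)D_{2/5}$, where
$$D_0=(y-\tfrac{\sqrt3}2)\hat A,\qquad D_{1/3}=\hat X_0-2\hat X,\qquad D_{2/5}=\gamma^{-1/2}\hat F_--\gamma^{1/2}\hat F_+ .$$

Each $D=D_p$ vanishes at $\rho$, so $\mathsf UD=\zeta D$. Let $N=N_p$ span the $\mathsf U$-fixed line, and put $D'=\zeta D$ and $k_p=2\cos\pi p$. The operator $\mathsf T=\mathsf S\mathsf U^{-1}$ has trace $k_pe^{\pi i/6}$, so we can scale $N$ to satisfy
$$\sqrt3\,\mathsf SN=k_pN+D',\qquad\sqrt3\,\mathsf SD'=(3-k_p^2)N-k_pD'.\tag{5.1}$$
The $\mathsf T$-eigenvector with exponent $\frac1{12}\pm\frac p2$ is then proportional to $D-2\cos\pi(p\pm\frac13)\,N$. Consequently,
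$$N_0=(y+\tfrac{\sqrt3}2)\hat A,\qquad N_{1/3}=-\hat X_0-\hat X,\qquad N_{2/5}=-k(\gamma^{1/2}\hat F_-+\gamma^{-1/2}\hat F_+),$$
$$A\otimes X\otimes B=\frac{i\varphi}{9\sqrt{15}}\,(N-D)\otimes(N+D)\otimes(D^2-kND-\varphi^2N^2).\tag{5.2}$$

Define real numbers $\alpha,\beta$ by
$$\int_{i\infty}^\rho\omega(D,D,D^2)=8\sqrt3\,\beta,\qquad\int_{i\infty}^\rho\omega(D,D,\varphi^4N^2)=8\sqrt3\,(3\beta-\alpha).\tag{5.3}$$
Define the *quasi-periods* $\alpha^*,\beta^*$ by the same equations, with $\omega^*$ in place of $\omega$.

**Lemma 5.1 (Barnes integrals as periods).** *There is a constant $\varsigma$ with $\varkappa H_0\varsigma^2=2/(\sqrt5\,\varphi\,\pi^4)$ such that*
$$(\Phi_0[\xi],\Phi_0[1])=\varsigma\,(\alpha,\beta).$$
*The same holds for $\Phi_0-\frac8{15}\Psi_1$ and $(\alpha^*,\beta^*)$.*

*Proof.* For $\mathfrak m=3-\xi$, the three values of $\mathfrak n$ in (4.4) are $\varphi^2\gamma^2$, $-\varphi^2$ and $\varphi^2\gamma^{-2}$. So $u^{2/3}g_{\mathfrak m}$ equals $\gamma d(\frac25)^2$ times $D^2$ when $\mathfrak m=1$, and the same constant times $\varphi^4N^2$ when $\mathfrak m=3-\xi$. Lemma 4.2 now gives the proportionality, with
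$$\varsigma=\frac{96\,\gamma\,d_0\,d(\frac13)\,d(\frac25)^2}{5\pi^2\,\mathcal K\,\Gamma(\frac56)}=\frac{96\,\Gamma(\frac56)^3\,\Gamma(\frac13)\,\Gamma(\frac7{30})\,\Gamma(\frac{13}{30})}{5\cdot432^{1/6}\,\pi^{3/2}\sin\frac{2\pi}5}.$$
The value of $\varkappa H_0\varsigma^2$ follows from $H_0=\frac{25}4\varphi^2$ and from $\Gamma(\frac7{30})\Gamma(\frac{13}{30})\Gamma(\frac56)=2\cdot5^{1/6}\pi^{3/2}k$, which is a consequence of (3.5). ∎

**Theorem 5.2 (Identification of the periods).** *We have $\alpha-i\beta=f_{15}\,L(f,2)$, where $f_{15}=\sqrt5(\sqrt5-2i)(1+2i)$.*

*Proof.* First, we determine all the integrals $\Pi(v)=\int_{i\infty}^0\omega(v)$ from the Manin relations
$$\Pi(\mathsf Sv)=-\Pi(v),\qquad\Pi(v)=\int_{i\infty}^\rho\omega(v-\mathsf Uv).$$
For $F_1,F_2\in\{N,D'\}$, let $P_{F_1F_2}$ be the column vector of values of $\frac1{6i}\Pi(F_1,F_2,\cdot)$ on $N^2,ND',D'^2$. We claim that these values are as follows.

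| $F_1,F_2$ | $N^2$ | $ND'$ | $D'^2$ |
|---|---|---|---|
| $N,N$ | $0$ | $(4k-1)\alpha+(7k-4)\beta$ | $2\alpha-2k\beta$ |
| $N,D'$ | $(16k-12)\alpha+(16-24k)\beta$ | $-2\alpha+(6k-4)\beta$ | $0$ |
| $D',N$ | $(6-10k)\alpha+(36k-22)\beta$ | $-\alpha+(4-9k)\beta$ | $0$ |
| $D',D'$ | $4k^4(\alpha-3\beta)$ | $0$ | $4\beta$ |

The second Manin relation gives the four zeros and, with (5.3), the last row. By (5.1), the first relation implies
$$\begin{aligned}2P_{NN}+2P_{ND'}+P_{D'N}+P_{D'D'}&=-\mathbf S\,P_{NN},\\ -2P_{NN}+P_{ND'}-4P_{D'N}+2P_{D'D'}&=-\mathbf S\,P_{D'D'},\end{aligned}\qquad\mathbf S=\begin{pmatrix}k^2&2k&1\\ \varphi&\sqrt5&-k\\ \varphi^4&-2\varphi&k^2\end{pmatrix}.$$
The third components of these equations determine the first row of the table. The other components then determine the middle rows.

Second, we locate $f$ among the forms $\omega(v)$. Put
$$X^\dagger=-\sqrt3\,\mathsf SX=-\frac{\eta(\tau/3)^3}{\eta(\tau)^3},\qquad B^\dagger=\sqrt5\,\mathsf SB=7\,\frac{\eta(\tau/5)}{\eta(\tau)}+\frac{\eta(\tau/5)^7}{\eta(\tau)^7},$$
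$$h=\eta^2\big(B^\dagger\partial X^\dagger-\tfrac5{14}X^\dagger\partial B^\dagger\big)=\sum_{n>0}h_nq^{n/30}.$$
The $q$-expansions show that $X$ and $B$ are $\mathsf T$-eigencomponents of $X^\dagger$ and $B^\dagger$. Only $n\equiv3,5,15,17,23,27\pmod{30}$ occur in $h$, and $h_3=h_5=1$. Replacing $X^\dagger$ by $X$ selects the terms with $3\mid n$. Replacing $B^\dagger$ by $B$ selects those with $5\mid n$.

Write $\eta_d=\eta(d\tau)$. The form $f(\tau/2)$ is a $\mathbb Q(i,\sqrt5)$-linear combination of [16, §2]
$$\frac{\eta_1\eta_3^2\eta_5^4}{\eta_{15}},\qquad\frac{\eta_1^4\eta_5\eta_{15}^2}{\eta_3},\qquad\frac{\eta_3^4\eta_5^2\eta_{15}}{\eta_1},\qquad\frac{\eta_1^2\eta_3\eta_{15}^4}{\eta_5}.$$
By the eta-quotient criterion, these have the same character on $\Gamma_0(15)$ as $\eta_3\eta_5^3/\eta_{15}^2$, and hence as the weight 3 cusp form $h(15\tau)$. A nonzero form of this kind vanishes at infinity to order at most 6. Let $f'$ be the conjugate of $f$ under $\sqrt5\mapsto-\sqrt5$, $i\mapsto i$. Comparing coefficients for $n\le11$ in (1.3), we conclude that
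$$h_n=\frac{\operatorname{Re}(f_n-f_n')}{2\sqrt5}\quad\text{for all }n.\tag{5.4}$$

Third, we compute in two ways the numbers $\mathcal L_d=900\sum_{d\mid n}h_nn^{-2}$ for $d\mid15$, defined by analytic continuation. By the Mellin transform, (5.1), (5.2) and the table,
$$\begin{aligned}\mathcal L_{15}&=\Pi(\mathsf SA,X,B)=\tfrac2{\sqrt5}(\alpha+k\beta),\\ \mathcal L_5&=-\sqrt3\,\Pi(\mathsf SA,\mathsf SX,B)=\tfrac2{\sqrt5}[(1+4k)\alpha+k\beta],\\ \mathcal L_3&=-\sqrt5\,\Pi(A,\mathsf SX,B)=2\sqrt5\,\alpha-(4+2k)\beta,\\ \mathcal L_1&=\sqrt{15}\,\Pi(A,X,B)=2\sqrt5\,\alpha+(4-18k)\beta .\end{aligned}$$
On the other hand, $f_{dn}=f_df_n$ and $|f_d|=d$ for $d\mid15$. With $\mathcal Z=f_{15}L(f,2)$ and $\mathcal Z'=f_{15}'L(f',2)$, equation (5.4) gives
$$\mathcal L_d=\tfrac2{\sqrt5}\operatorname{Re}\Big(\overline{f_{15/d}}\,\mathcal Z-\overline{f'_{15/d}}\,\mathcal Z'\Big).$$
These four real equations determine $\mathcal Z$ and $\mathcal Z'$, because $1,f_3,f_5,f_{15}$ is a basis of $\mathbb Q(i,\sqrt5)$. Substitution shows that the solution is $\mathcal Z=\alpha-i\beta$ and $\mathcal Z'=ik(\alpha+i\beta)$. ∎

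## 6. Closed forms for Bessel moments and ramble integrals

**Theorem 6.1 (Five Bessel functions and $L(f,2)$).** *Write $\sqrt5(\sqrt5-2i)(1+2i)\,L(f,2)=\alpha-i\beta$ with $\alpha,\beta$ real. Then*
$$\begin{aligned}\int_0^\infty K_0^5\,dt&=\frac{\pi}{6\sqrt5\,\varphi}\big[\sqrt5(\alpha^2-\beta^2)-2\alpha\beta\big],\\ \int_0^\infty I_0K_0^4\,dt&=\frac{\alpha^2+\beta^2}{5\sqrt3\,\varphi}=\frac{15\sqrt3}{\varphi}\,|L(f,2)|^2,\\ \int_0^\infty I_0^2K_0^3\,dt&=\frac{\alpha^2-\beta^2-\sqrt5\,\alpha\beta}{15\,\varphi\,\pi},\\ W_5(-1)=\int_0^\infty J_0^5\,dt&=\frac2{3\sqrt5\,\varphi\,\pi^4}\big[\sqrt5(\alpha^2-\beta^2)+4\alpha\beta\big].\end{aligned}$$
*In particular, (1.5) is true.*

*Proof.* Theorem 3.2 at $n=0$, Lemma 5.1 and Theorem 5.2 give
$$x_b:=\int_0^\infty J_0^{5-b}Y_0^b\,dt=\frac{2\,Q_b(\alpha,\beta)}{\sqrt5\,\varphi\,\pi^4},\qquad b\in\{0,1,2\}.$$
Take real and imaginary parts in (2.4) with $\nu=j=0$. The first three integrals of the theorem become $\frac{\pi^5}8(5x_2-x_0)$, $-\frac{\pi^4}2x_1$ and $\frac{\pi^3}8(3x_2-x_0)$, which proves the four formulae. The first of them is (1.5), because
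$$\frac{(\sqrt5-i)f_{15}^2}{6\sqrt5\,\varphi}=\frac{(125-13\sqrt5)-i(41\sqrt5-125)}4.\qquad∎$$

Matuzas [16, Proposition 3.2] established the purely modular identity
$$\pi^2L(\chi_{-4}\otimes\operatorname{Sym}^2f,2)=\tfrac32\sqrt{15}\,(5-\sqrt5)\,|L(f,2)|^2 .$$
Together with the second formula of Theorem 6.1, it proves the Lim–Tu–Yu conjecture (1.4). We use that proposition nowhere else.

**Theorem 6.2 (Odd moments of the 5-step walk).** *Let $\alpha^*,\beta^*$ be the quasi-periods defined after (5.3). The mean distance after five steps is*
$$W_5(1)=\frac3{\sqrt5\,\varphi\,\pi^4}\big[Q_0(\alpha,\beta)-3Q_0(\alpha^*,\beta^*)\big].$$
*For every odd integer $s\ge-1$, the number $\sqrt5\,\varphi\,\pi^4\,W_5(s)$ is a rational linear combination of $Q_0(\alpha,\beta)$, $Q_0(\alpha^*,\beta^*)$ and $Q_0(\alpha+\alpha^*,\beta+\beta^*)$.*

*Proof.* Take $\nu=\epsilon=0$ and $(F,G)=(J_0,J_1)$ in (2.2), with the moments continued analytically in $j$. Whenever $b+j-1$ is even, the coefficient $j-b$ of $u_{b,j-1}$ is odd, hence nonzero. So all $u_{b,j}$ with $j\le1$ and $b+j$ even are rational combinations of
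$$u_{1,1}=\tfrac15S(0),\qquad u_{3,1}=\tfrac35[U(0)-2T(1)],\qquad u_{5,1}=T(1).$$
By (1.1), the same holds for $W_5(s)$ at odd $s\ge-1$. In particular,
$$W_5(1)=5u_{1,-1}=-3S(0)+36U(0)-72T(1).$$
By Theorem 3.2 and $G_1=\varphi^2/9$, the numbers $S(0),U(0),T(1)$ are $\varkappa H_0$ times the values of the bilinear form of $Q_0$ on the pairs
$$(\Phi_0,\Phi_0),\qquad(\Phi_0,\tfrac2{15}\Psi_1),\qquad(\tfrac2{15}\Psi_1,\tfrac2{15}\Psi_1).$$
Lemma 5.1 and the identity $-3x^2+36xy-72y^2=\frac32x^2-\frac92(x-4y)^2$ complete the proof. ∎

We close with two comments. First, as a check, the $q$-expansions give $\alpha\approx18.980$, $\beta\approx-4.709$, $\alpha^*\approx-1.244$ and $\beta^*\approx-8.105$. Our formulae then return $\int_0^\infty K_0^5\,dt\approx135.27$, $\int_0^\infty I_0K_0^4\,dt\approx27.29$ and $W_5(1)\approx2.008$, in agreement with the numerical values in [2, 16].

Second, the moments of seven Bessel functions against $t\,dt$ are also attached to a symmetric square, that of a weight 3 form of level 525 [5]. We have not been able to treat that case, so Zhou's question [20, §4] about the slope of the 7-step density at the origin is still open.
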